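\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
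\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\begin{document}
\title[A mixed weight for the non-cutoff Boltzmann equation]{Time-velocity decay for the non-cutoff Boltzmann equation in the whole space via a mixed weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Cao, Duan and Li on solutions with polynomial tail to the non-cutoff Boltzmann equation near a Maxwellian in the whole space. Instead of splitting the equation into a coupled system, we test it against the solution divided by the sum of the Maxwellian and a small polynomial tail. A tail that shrinks in time gives global existence and the time-velocity decomposition. A fixed tail gives a Lyapunov functional at each spatial frequency. Fourier splitting then yields the decay rate of the heat equation, without the arbitrarily small loss in the original result.
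\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{BE}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v)\ge0,\qquad x,v\in\R^3,
\end{equation}
where
\begin{gather*}
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B\,[G(v_*')F(v')-G(v_*)F(v)]\,d\sigma dv_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
The kernel is $B=|v-v_*|^\ga b(\cos\theta)$, with $\theta\in(0,\pi/2]$ the angle between $v-v_*$ and $\sigma$. Throughout the paper,
\[
\sin\theta\,b(\cos\theta)\sim\theta^{-1-2s},\qquad -3<\ga\le1,\qquad 0<s<1,\qquad \ga+2s>-1.
\]
With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+g$, problem \eqref{BE} becomes
\begin{equation}\label{eq}
\pa_tg+v\cdot\na_xg=\CL g+Q(g,g),\quad g(0)=g_0,\qquad \CL g:=Q(\mu,g)+Q(g,\mu).
\end{equation}

We use the norms of \cite{CDL}. Let $\jv=(1+|v|^2)^{1/2}$, $\|f\|_{H^r_{v,\ell}}=\|\jv^\ell\langle\na_v\rangle^rf\|_{L^2_v}$, $L^2_{v,\ell}=H^0_{v,\ell}$, and
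\[
\|f\|_{H^{s*}_v}^2=\iiint B\Big[\mu(v_*)\big(f(v')-f(v)\big)^2+f(v_*)^2\big(\sqrt{\mu(v')}-\sqrt{\mu(v)}\big)^2\Big]d\sigma dv_*dv .
\]
Let $\bP$ be the orthogonal projection of $L^2_v$ onto $\sqrt\mu\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$. For functions of $(x,v)$, set
\begin{align*}
\|f\|_{X_k}^2&=\|f\|_{L^2_xL^2_{v,k}}^2+\|\na_x^2f\|_{L^2_xL^2_{v,k-8}}^2,\\
\|f\|_{X_k^*}^2&=\|f\|_{L^2_xH^s_{v,k+\ga/2}}^2+\|\na_x^2f\|_{L^2_xH^s_{v,k-8+\ga/2}}^2,\\
\|f\|_\CE^2&=\|f\|_{L^2_{x,v}}^2+\|\na_x^2f\|_{L^2_{x,v}}^2,\\
\|f\|_\CD^2&=\|\IP f\|_{L^2_xH^{s*}_v}^2+\|\na_x\bP f\|_{H^1_xL^2_v}^2+\|\na_x^2\IP f\|_{L^2_xH^{s*}_v}^2 .
\end{align*}
The Fourier transform in $x$ is written $\hat f(\xi,v)$. A \emph{solution} means a distributional solution with locally finite energy and dissipation, that is, one belonging to
\[
\CX_T:=L^\infty(0,T;X_k)\cap L^2(0,T;X_k^*)
\]
for every finite $T$ in its interval of existence.

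The first result is \cite[Theorem 1.1]{CDL}.

\begin{theorem}\label{GE}
Let $k\ge25$. There are $\ep_0,\la,C>0$ with the following property. If $\mu+g_0\ge0$ and $\|g_0\|_{X_k}\le\ep_0$, then \eqref{eq} has a unique global solution with $\mu+g\ge0$, and
\begin{equation}\label{global}
\sup_{t\ge0}\|g(t)\|_{X_k}\le C\|g_0\|_{X_k}.
\end{equation}
One can write $g=g_1+\sqrt\mu g_2$, with $g_1(0)=g_0$ and $g_2(0)=0$, so that for $0\le\ga\le1$,
\begin{equation}\label{GEH}
\sup_{t\ge0}\big\{\|e^{\la t}g_1\|_{X_k}^2+\|g_2\|_\CE^2\big\}+\int_0^\infty\big\{\|e^{\la t}g_1\|_{X_k^*}^2+\|g_2\|_\CD^2\big\}dt\le C\|g_0\|_{X_k}^2,
\end{equation}
while for $-3<\ga<0$ and all $0\le\rho\le\rho_0:=(k-22)/|\ga|$,
\begin{multline}\label{GES}
\sup_{t\ge0}\big\{\|g_1\|_{X_k}^2+\|(1+t)^\rho g_1\|_{X_{k+\rho\ga}}^2+\|g_2\|_\CE^2\big\}\\
+\int_0^\infty\big\{\|g_1\|_{X_k^*}^2+\|(1+t)^\rho g_1\|_{X^*_{k+\rho\ga}}^2+\|g_2\|_\CD^2\big\}dt\le C\|g_0\|_{X_k}^2 .
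\end{multline}
\end{theorem}

The second result gives the decay of the whole perturbation.

\begin{theorem}\label{decay}
Let $k\ge16$ and $1\le p\le\infty$. Put $K=k+10$ if $\ga\ge0$ and $K=k+14$ if $\ga<0$. There are $\ep_0,C>0$ such that, if $\mu+g_0\ge0$ and $\|g_0\|_{X_K}\le\ep_0$, the solution of Theorem \ref{GE} satisfies, for all $t\ge0$,
\[
\|\hat g(t)\|_{L^1_\xi L^2_{v,k}}\le C(1+t)^{-\frac32(1-\frac1p)}\big(\|\widehat{g_0}\|_{L^p_\xi L^2_{v,k}}+\|g_0\|_{X_K}\big).
\]
\end{theorem}

\begin{remark}
Theorem \ref{decay} contains \cite[Theorem 1.2]{CDL}. There the exponent is $-\frac32(1-\frac1p)+\ep_1$ with $\ep_1>0$, one assumes $k>22$ and $p>3/2$, and the $L^p_\xi$ norm of the data must be small, with weight $k-\ga$ when $\ga<0$.
\end{remark}

\begin{remark}
The paper \cite{CDL} proves a priori estimates and does not specify a notion of solution. Its estimates place the solution in $\CX_T$, and a class of the same type is used in \cite{CG}. Uniqueness is meant in this class; we make no claim about distributional solutions without velocity regularity. The proofs of existence, non-negativity and uniqueness are included below.
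\end{remark}

For perturbations with Gaussian tail, the global non-cutoff theory is due to Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY12}. Optimal rates in the whole space were found in \cite{Str,SS}, and the $L^1_\xi\cap L^p_\xi$ setting was introduced by Duan--Sakamoto--Ueda \cite{DSU}. Polynomial tails on the torus were treated by Gualdani--Mischler--Mouhot \cite{GMM}, who use a dissipative norm defined through the linearized semigroup, and without cutoff in \cite{HTT,AMSY,CHJ}. In the whole space, the closest works are Cao--Duan--Li \cite{CDL} and, for very soft potentials, Carrapatoso--Gervais \cite{CG}; see \cite{DLL} for the cutoff case. In the spirit of \cite{Caf,BMM}, these three papers replace \eqref{eq} by a coupled system for a polynomial part and a Gaussian part.

The difficulty is that $\CL$ is dissipative in $L^2(\mu^{-1}dv)$, which does not contain the data, whereas in $L^2_{v,k}$ it is dissipative only up to a term supported in a ball. We combine these two facts by means of the weight
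\[
\CM=\mu+\vep^2\jv^{-2k}.
\]
Given $u(v)$, put $u_1=\vep\jv^{-2k}u/\CM$ and $u_2=\sqrt\mu\,u/\CM$. Then
\[
u=\vep u_1+\sqrt\mu u_2,\qquad u/\CM=\vep^{-1}\jv^{2k}u_1=\mu^{-1/2}u_2 .
\]
With $Lf=\mu^{-1/2}\CL(\sqrt\mu f)$, it follows that
\begin{equation}\label{key}
\int\CL u\,\frac{\bar u}{\CM}\,dv=(\CL u_1,u_1)_{L^2_{v,k}}+(Lu_2,u_2)_{L^2_v}.
\end{equation}
There are no cross terms. The term supported in a ball is now $O(\vep^2)$, because $|u_1|\le C\vep|u|$ there.

In Section \ref{sec3} we let the polynomial tail shrink in time. The error is then integrable, and $g_1,g_2$ are explicit multipliers applied to $g$, so no system has to be solved. In Sections \ref{sec4} and \ref{sec5} we fix $\vep$ and estimate $g$ itself. This replaces \cite[Sections 4--6]{CDL}, which contain separate $L^p_\xi$ bounds for the two parts, velocity-weighted Gaussian estimates, time-weighted macroscopic estimates, and three cases in $(\ga,s)$.

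The norm $(\int|u|^2/\CM)^{1/2}$ is the quadratic $K$-functional of two weighted $L^2$ spaces, which is classical in interpolation theory \cite{BL}. We are not aware of an earlier use of \eqref{key}. The other devices are known and are credited where they appear. We import only Lemmas \ref{He}--\ref{sym}, which are inequalities in $v$ alone that \cite{CDL} also takes from the literature. No result proved in \cite{CDL} is used.

\section{Preliminaries}

We write $|\cdot|_\ell$ and $(\cdot,\cdot)_\ell$ for the norm and inner product of $L^2_{v,\ell}$, and $(\cdot,\cdot)=(\cdot,\cdot)_0$. We also set
\[
|f|_{\ell,*}=\|f\|_{H^s_{v,\ell+\ga/2}},\qquad |S|_\ell'=\sup_{|\phi|_{\ell,*}\le1}|(S,\phi)_\ell|,\qquad \omega=\frac{|\xi|}{\jx}.
\]
Let $\pi f=\sqrt\mu\,\bP(f/\sqrt\mu)$ be the element of $\mu\operatorname{span}\{1,v_i,|v|^2\}$ with the same mass, momentum and energy as $f$. Put $f^\perp=f-\pi f$ and $|\pi f|=|\mu^{-1/2}\pi f|_0$. Recall that $\CL\pi=\pi\CL=0$ and $\pi Q(f,f)=0$. Constants may depend on the kernel and on the weight exponents.

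The following estimates hold for smooth real functions and extend by density. We apply them to complex functions through real and imaginary parts.

\begin{lemma}[{a case of \cite[Theorem 1.1]{H}}]\label{He}
$|(Q(f,h),\phi)|\ls|f|_{14}|h|_{2s,*}|\phi|_{0,*}$.
\end{lemma}

\begin{lemma}[{Cao--He--Ji \cite{CHJ}, in the form recalled in \cite[Section 2]{CDL}}]\label{CHJ}
Let $\ell\ge14$ and $\beta_j=\|b(\cos\theta)\sin^j\frac\theta2\|_{L^1_\theta}$. Then
\begin{gather}
\big|\big(\jv^\ell Q(f,h)-Q(f,\jv^\ell h),\jv^\ell\phi\big)\big|\ls\big(|f|_{14}|h|_{\ell,*}+|h|_{14}|f|_{\ell,*}\big)|\phi|_{\ell,*},\label{comm}\\
|(Q(h,\mu),f)_\ell|\le\beta_{\ell-2}|h|_{\ell+\frac\ga2}|f|_{\ell+\frac\ga2}+C|h|_{\ell+\frac{\ga-1}2}|f|_{\ell+\frac{\ga-1}2}.\label{hmu}
\end{gather}
Suppose that $G=\mu+g\ge0$, $\int G\ge A_1>0$ and $\int G(\jv^2+\log(1+G))\le A_2$. Then, with $\delta,C>0$ depending also on $A_1,A_2$,
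\begin{multline}\label{coer0}
(Q(G,f),f)_\ell\le-\tfrac18\beta_2|f|_{\ell+\frac\ga2}^2-\delta|f|_{\ell,*}^2+C|f|_0^2\\
+C|f|_{14}|g|_{\ell,*}|f|_{\ell,*}+C|g|_{14}|f|_{\ell,*}^2 .
\end{multline}
\end{lemma}

\begin{lemma}[{\cite[Propositions 2.1, 2.2]{AMUXY12}, \cite[Theorem 1.2]{AMUXY13}}]\label{sym}
Let $\Gamma(f,h)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu h)$. Then $|f|_{0,*}\ls\|f\|_{H^{s*}_v}\ls|f|_{s,*}$, and
\[
(Lf,f)\le-c\|\IP f\|_{H^{s*}_v}^2,\qquad |(\Gamma(f,h),\phi)|\ls|f|_0\|h\|_{H^{s*}_v}\|\phi\|_{H^{s*}_v}.
\]
\end{lemma}

The first two lemmas are used only in the following form.

\begin{corollary}
For $\ell\ge14$,
\begin{equation}\label{upper}
|Q(f,h)|_\ell'\ls|f|_{14}|h|_{\ell+2s,*}+|h|_{14}|f|_{\ell,*}.
\end{equation}
There are a Hilbert norm $[\,\cdot\,]_\ell\sim|\cdot|_{\ell,*}$ and a ball in $\R^3_v$, with indicator $\chi$, such that if $\mu+g\ge0$ and $|g|_{14}$ is small, then
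\begin{multline}\label{coer}
\big(Q(\mu+g,f)+Q(h,\mu),f\big)_\ell\\
\le-3[f]_\ell^2+[h]_\ell^2+C\big(|\chi f|_0^2+|\chi h|_0^2+|g|_{\ell,*}^2|f|_{14}^2\big).
\end{multline}
\end{corollary}

\begin{proof}
Lemma \ref{He} and \eqref{comm} give \eqref{upper}. Since $\sin^2\frac\theta2\le\frac12$, we have $\beta_{\ell-2}\le\beta_2/32$. For a large ball, the right side of \eqref{hmu} is therefore at most
\[
\tfrac1{32}\beta_2\big(|f|_{\ell+\ga/2}^2+|h|_{\ell+\ga/2}^2\big)+C\big(|\chi f|_0^2+|\chi h|_0^2\big).
\]
When $|g|_{14}$ is small, \eqref{coer0} applies with fixed $A_1,A_2$. Its last three terms add up to at most $\frac\delta2|f|_{\ell,*}^2+C|\chi f|_0^2+C|g|_{\ell,*}^2|f|_{14}^2$. Take $[f]_\ell^2=\frac1{32}\beta_2|f|_{\ell+\ga/2}^2+\frac\delta6|f|_{\ell,*}^2$.
\end{proof}

Only finitely many $\ell$ occur below, so one ball serves for all of them. The next lemma is a version of Kawashima's compensating functional \cite{K,D}.

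\begin{lemma}\label{macro}
For $\xi\ne0$ there is a real quadratic form $I_\xi$, with $|I_\xi(u)|\ls|u|_{14}^2$, such that solutions of
\begin{equation}\label{mode}
\pa_tu+iv\cdot\xi\,u=\CL u+S
\end{equation}
satisfy
\[
\frac d{dt}I_\xi(u)+c\,\omega^2|\pi u|^2\le CR^2,\qquad R:=|u^\perp|_{16,*}+|S|_{14}'.
\]
The constants are independent of $\xi$.
\end{lemma}

\begin{proof}
Let $e=\xi/|\xi|$ and $\pi u=(n+\bb\cdot v+\frac12\vartheta(|v|^2-3))\mu$. The moments
\[
\Theta=\big(u,(v\cdot e)v-\tfrac13|v|^2e\big),\qquad \Lambda=\big(u,(v\cdot e)(|v|^2-5)\big)
\]
depend only on $u^\perp$, so they are $O(R)$. By \eqref{upper}, the moments of $\CL u+S=\CL u^\perp+S$ of degree at most three are also $O(R)$. Hence, up to errors $O(\jx R)$,
\begin{gather*}
\dot n=-i|\xi|\,\bb\cdot e,\qquad \dot\bb=-i|\xi|(n+\vartheta)e,\qquad \dot\vartheta=-\tfrac23i|\xi|\,\bb\cdot e,\\
\dot\Theta=-i|\xi|\big(\bb+\tfrac13(\bb\cdot e)e\big),\qquad \dot\Lambda=-5i|\xi|\vartheta .
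\end{gather*}
For $I_\xi=|\xi|\jx^{-2}\im\big(\Lambda\bar\vartheta+\Theta\cdot\bar\bb+(\bb\cdot e)\bar n\big)$, this gives
\[
\dot I_\xi=-\omega^2\big(5|\vartheta|^2+\re(\vartheta\bar n)+|n|^2+|\bb|^2-\tfrac23|\bb\cdot e|^2\big)+O(\omega|\pi u|R+R^2).
\]
The form in parentheses is positive definite, and Young's inequality finishes the proof.
\end{proof}

\section{Global existence}\label{sec3}

We first integrate \eqref{upper} and \eqref{coer} in $x$. Define
\begin{gather*}
[f]_{X_\ell}^2=\int\big([f]_\ell^2+[\na_x^2f]_{\ell-8}^2\big)dx,\qquad \|f\|_{Z_\ell}=\|\omega(D_x)f\|_{X_\ell^*},\\
\|S\|_{X_\ell'}^2=\int\big((|S|_\ell')^2+(|\na_x^2S|_{\ell-8}')^2\big)dx .
\end{gather*}
Thus $\|f\|_{Z_\ell}\le\|f\|_{X_\ell^*}\sim[f]_{X_\ell}$. For every $\ell$,
\begin{equation}\label{gauss}
\|\sqrt\mu f\|_{X_\ell}\ls\|f\|_\CE,\qquad \|\sqrt\mu f\|_{Z_\ell}\ls\|\na_xf\|_{H^1_xH^{s*}_v}\ls\|f\|_\CD .
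\end{equation}
For $0\le j\le2$ we have $\jx^j\jv^{-4j}\ls1+|\xi|^2\jv^{-8}$, and so
\begin{equation}\label{interp}
\big\|\jx^j|\hat f|_{\ell-4j}\big\|_{L^2_\xi}\ls\|f\|_{X_\ell},\qquad \big\|\omega\jx^j|\hat f|_{\ell-4j,*}\big\|_{L^2_\xi}\ls\|f\|_{Z_\ell}.
\end{equation}
Since $(\omega\jx^j)^{-1}\in L^2(\R^3)$ for $j>3/2$, it follows that
\begin{equation}\label{sup}
\big\||f|_{\ell',*}\big\|_{L^\infty_x}\ls\big\||\hat f|_{\ell',*}\big\|_{L^1_\xi}\ls\|f\|_{Z_\ell}\qquad\text{for }\ell'<\ell-6 .
\end{equation}

\begin{lemma}
For $\ell\ge22$,
\begin{equation}\label{upperX}
\|Q(f,h)\|_{X_\ell'}\ls\|f\|_{X_{22}}\|h\|_{Z_{\ell+2}}+\|h\|_{X_{22}}\|f\|_{Z_\ell}.
\end{equation}
If $\mu+g\ge0$ and $\|g\|_{X_{22}}$ is small, then
\begin{multline}\label{coerX}
\big(Q(\mu+g,f)+Q(h,\mu),f\big)_{X_\ell}\\
\le-2[f]_{X_\ell}^2+[h]_{X_\ell}^2+C\big(\|\chi f\|_\CE^2+\|\chi h\|_\CE^2+\|g\|_{Z_\ell}^2\|f\|_{X_{22}}^2\big).
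\end{multline}
\end{lemma}

\begin{proof}
Each of the products
\begin{gather*}
|f|_{14}|h|_{\ell,*},\qquad |f|_{14}|\na_x^2h|_{\ell-8,*},\\
|\na_xf|_{14}|\na_xh|_{\ell-8+2s,*},\qquad |\na_x^2f|_{14}|h|_{\ell-8+2s,*}
\end{gather*}
has $L^2_x$ norm $\ls\|f\|_{X_{22}}\|h\|_{Z_\ell}$. Indeed, the first factors are controlled in $L^2\cap L^\infty$, $L^\infty$, $L^6$ and $L^2$, respectively. The second factors are controlled in $L^2+L^\infty$ by splitting at $|\xi|=1$, in $L^2$ by definition, in $L^3$ by \eqref{interp} with $j=3/2$, and in $L^\infty$ by \eqref{sup}.

Leibniz' rule and \eqref{upper} now give \eqref{upperX}, and also
\[
\big\||\na_x^2Q(g,f)-Q(g,\na_x^2f)|_{\ell-8}'\big\|_{L^2_x}\ls\|g\|_{X_{22}}\|f\|_{Z_\ell}+\|f\|_{X_{22}}\|g\|_{Z_\ell}.
\]
Apply \eqref{coer} to $(f,h)$ with weight $\ell$, and to $(\na_x^2f,\na_x^2h)$ with weight $\ell-8$. The last display and Young's inequality then give \eqref{coerX}.
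\end{proof}

For the rest of this section, let $k\ge25$. We record which energy identities are available. Suppose that $f\in\CX_T$ and $(\pa_t+v\cdot\na_x)f\in L^2(0,T;X_{22}')$. By \eqref{upper} and \eqref{upperX}, this covers every equation below. For almost every $\xi$, the Lions--Magenes lemma applies to $\hat f(\cdot,\xi)$ in $L^2_{v,22}$ and in $L^2_{v,14}$, and the term $iv\cdot\xi$ drops out. Integration in $\xi$ gives $f\in C([0,T];X_{22})$ and the energy identities in $X_{22}$ and $L^2_xL^2_{v,14}$. One may insert any real multiplier in $(t,\xi,v)$ that is bounded together with its $t$ and $v$ derivatives. Because of the loss of $2s$ in \eqref{upper}, estimates in $X_k$ require an approximation.

Regarding functions of $(\xi,v)$ as Fourier multipliers in $x$, put
\[
J_\ell=\jv^{2\ell}+\jv^{2\ell-16}|\xi|^4,\qquad J_\CE=1+|\xi|^4 .
\]
Then $(f,h)_{X_\ell}=(f,J_\ell h)_{L^2_{x,v}}$ and $(f,h)_\CE=(f,J_\CE h)_{L^2_{x,v}}$. The local theory uses the standard positivity-preserving scheme; compare \cite{AMUXY10,AMSY}.

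\begin{lemma}\label{local}
There is $T>0$ such that, if $\mu+g_0\ge0$ and $\|g_0\|_{X_k}$ is small, then \eqref{eq} has a solution $g\in\CX_T$ with $\mu+g\ge0$. Any two solutions with this datum and with $\mu+g\ge0$ agree for a short time.
\end{lemma}

\begin{proof}
Let $R=2\|g_0\|_{X_k}$ and
\[
\tn f^2=\sup_{t\le T}\Big(\frac12\|f(t)\|_{X_k}^2+2\int_0^t[f]_{X_k}^2d\tau\Big),\qquad \CK=\{h:\tn h\le R,\ \mu+h\ge0\}.
\]
For $h\in\CK$, consider
\begin{equation}\label{lin}
\pa_tf+v\cdot\na_xf=Q(\mu+h,f)+Q(h,\mu),\qquad f(0)=g_0 .
\end{equation}

\emph{Solvability.} Use Galerkin's method in $X_k$, with a basis whose span is dense in the Schwartz class. The transport term is skew, so by \eqref{coerX} the approximations satisfy
\[
\tn f^2\le\tfrac18R^2+\tfrac12R^2+C(T+R^2)\big(\tn f^2+R^2\big).
\]
Thus $\tn f\le R$ for small $T$ and $R$. Since $J_k$ is an automorphism of the Schwartz class, a weak limit solves \eqref{lin} in distributions, with the same bound.

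\emph{Non-negativity.} With $G=\mu+h$, the function $F=\mu+f=F_+-F_-$ solves $\pa_tF+v\cdot\na_xF=Q(G,F)$. We have $(Q(G,F_+),F_-)_{14}\ge0$. Indeed, $(F_+,F_-)$ is a limit in $|\cdot|_{16,*}$ of pairs of smooth non-negative functions with disjoint supports, for which only the gain term contributes.

Take $0\le\psi\in C_c^\infty(\R^3)$ with $\psi(0)=1$, and put $\psi_n=\psi(x/n)$. Test the equation against $-\psi_n\jv^{28}F_-$; the chain rule is justified by mollifying in $(t,x)$. By \eqref{coer}, \eqref{sup} and $F_-\le|f|$,
\[
\frac d{dt}\int\psi_n|F_-|_{14}^2dx\le C\big(1+\|h\|_{X_k^*}^2\big)\int\psi_n|F_-|_{14}^2dx+\frac Cn\|f\|_{X_k}^2 .
\]
Gronwall's inequality and $n\to\infty$ give $F_-=0$. Hence $f\in\CK$.

\emph{Contraction.} Let $\tilde f$ correspond to $\tilde h$, and put $y=f-\tilde f$, $z=h-\tilde h$. Then
\[
\pa_ty+v\cdot\na_xy=Q(\mu+h,y)+Q(z,\mu)+Q(z,\tilde f).
\]
Write $\|\cdot\|$ and $[\,\cdot\,]$ for the $L^2_x$ norms of $|\cdot|_{14}$ and $[\,\cdot\,]_{14}$, and define $\tn{\cdot}_0$ from them as above. By \eqref{upper}, \eqref{coer} and \eqref{sup},
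\begin{multline*}
\frac12\frac d{dt}\|y\|^2+3[y]^2\le[z]^2+C\|z\|^2+C\big(1+\|h\|_{X_k^*}^2\big)\|y\|^2\\
+C\big(\|\tilde f\|_{X_k^*}\|z\|+\|\tilde f\|_{X_{22}}[z]\big)[y].
\end{multline*}
Therefore $\tn y_0^2\le\frac34\tn z_0^2$, provided that $T$ and the norms of $h,\tilde f$ in $L^\infty(0,T;X_{22})\cap L^2(0,T;X_k^*)$ are small. So $h\mapsto f$ is a well-defined contraction of $\CK$. By weak compactness $\CK$ is complete for $\tn{\cdot}_0$, and the fixed point solves \eqref{eq}.

Finally, any two solutions with datum $g_0$ are continuous in $X_{22}$. They satisfy the last smallness condition on a short interval, and so they agree there.
\end{proof}

We now introduce the mixed weight. For a small $\la>0$ to be chosen, let
\[
J(t)=\al_kJ_k+\al_{22}J_{22},\qquad
(\al_k,\al_{22})=\begin{cases}(e^{2\la t},\,0),&\ga\ge0,\\ (1,\,(1+\la t)^{2\rho_0}),&\ga<0,\end{cases}
\]
and put $\al=\al_k+\al_{22}$. Sums over $\ell$ run over $\{22,k\}$. When $\ga<0$, we have $\rho_0>1$ and $J=\big(1+((1+\la t)\jv^\ga)^{2\rho_0}\big)J_k$. Thus, in both cases,
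\begin{equation}\label{J}
\pa_tJ\le C\la\jv^\ga J,\qquad J\ge\al J_\CE,\qquad \int_0^\infty\frac{dt}{\al}<\infty .
\end{equation}
Given a solution $g\in\CX_T$, define
\begin{equation}\label{split}
\CM=J^{-1}+\mu J_\CE^{-1},\qquad g_1=J^{-1}\CM^{-1}g,\qquad g_2=\sqrt\mu J_\CE^{-1}\CM^{-1}g .
\end{equation}
Then
\begin{equation}\label{two}
g=g_1+\sqrt\mu g_2,\qquad \CM^{-1}g=Jg_1=\mu^{-1/2}J_\CE g_2,
\end{equation}
and consequently
\[
\CH:=(g,\CM^{-1}g)_{L^2_{x,v}}=\sum_\ell\al_\ell\|g_1\|_{X_\ell}^2+\|g_2\|_\CE^2 .
\]
Since $\CM^{-1}\le J$, we have $\CH(0)\le2\|g_0\|_{X_k}^2$. The multiplier defining $g_2$ is a Schwartz function of $v$, uniformly in $\xi$ and $t\le T$. Hence
\[
\CN_T:=\sup_{t\le T}\big(\|g\|_{X_{22}}^2+\|g_2\|_\CE^2\big)+\int_0^Tm\,dt,\qquad m:=\|g\|_{Z_k}^2+\|g_2\|_\CD^2,
\]
is finite and continuous in $T$.

\begin{lemma}\label{apriori}
There are $\la,\ep_*,C>0$, independent of $T$, such that if $\mu+g\ge0$ and $\CN_T\le\ep_*$, then
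\begin{equation}\label{main}
\sup_{t\le T}\CH+\int_0^T\Big(\sum_\ell\al_\ell\|g_1\|_{X_\ell^*}^2+\|g_2\|_\CD^2\Big)dt\le C\|g_0\|_{X_k}^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the energy inequality.} We compute first and justify the computation in Step 2. Group the collision terms as in \cite{CDL,CG}:
\begin{gather*}
\CL g+Q(g,g)=\CB g_1+\sqrt\mu\,\big(Lg_2+\Gamma(g_2,g_2)\big),\\
\CB f:=Q(\mu+g,f)+Q(f,\mu)+Q(f,\sqrt\mu g_2).
\end{gather*}
Test \eqref{eq} against $\CM^{-1}g$. The weight commutes with the transport operator, so \eqref{two} gives
\[
\frac{d\CH}{dt}=((\pa_tJ)g_1,g_1)_{L^2_{x,v}}+2\sum_\ell\al_\ell(\CB g_1,g_1)_{X_\ell}+2\big(Lg_2+\Gamma(g_2,g_2),g_2\big)_\CE .
\]
By \eqref{coerX}, \eqref{upperX} and \eqref{gauss}, for small $\ep_*$,
\[
(\CB g_1,g_1)_{X_\ell}\le-c\|g_1\|_{X_\ell^*}^2+C\|\chi g_1\|_\CE^2+Cm\|g_1\|_{X_{22}}^2,
\]
with constants independent of $\la$. By \eqref{J}, this dissipation absorbs the term containing $\pa_tJ$ once $\la$ is fixed small enough. Since $g_1=J^{-1}J_\CE\mu^{-1/2}g_2$, \eqref{J} also gives
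\[
\al\|\chi g_1\|_\CE^2\ls\al^{-1}\|g_2\|_\CE^2 .
\]
Next, $\|g_2\|_\CD$ controls the $H^{s*}_v$ norms of $g_2$, $\na_xg_2$ and $\na_x^2g_2$ in $L^\infty_x$, $L^3_x$ and $L^2_x$, respectively. As $\bP\Gamma(g_2,g_2)=0$, Lemma \ref{sym} and Leibniz' rule give
\[
|(\Gamma(g_2,g_2),g_2)_\CE|\ls\|g_2\|_\CE\|g_2\|_\CD\|\IP g_2\|_{H^2_xH^{s*}_v}.
\]
Altogether,
\begin{equation}\label{energy}
\frac{d\CH}{dt}+c\sum_\ell\al_\ell\|g_1\|_{X_\ell^*}^2+c\|\IP g_2\|_{H^2_xH^{s*}_v}^2\le C(m+\al^{-1})\CH .
\end{equation}
Gronwall's inequality proves \eqref{main}, except for the macroscopic part of $\|g_2\|_\CD$.

\emph{Step 2: justification.} For $\eta>0$, replace $\CM$ in \eqref{split} by $\CM_\eta=\CM+\eta J_{22}^{-1}$. Then $g=g_1^\eta+\sqrt\mu g_2^\eta+g_3^\eta$, where $g_3^\eta=\eta J_{22}^{-1}\CM_\eta^{-1}g$. The energy $\CH_\eta=(g,\CM_\eta^{-1}g)_{L^2_{x,v}}$ contains the extra term $\eta^{-1}\|g_3^\eta\|_{X_{22}}^2$.

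On $[0,T]$ the multiplier $(J_{22}\CM_\eta)^{-1}$ is bounded together with its $t$ and $v$ derivatives, so the energy identity is legitimate. Also $g_1^\eta\in L^2(0,T;X_{k+2}^*)$, because $J_{22}/J\le\jv^{-6}$, and $g_3^\eta\in L^2(0,T;X_{24}^*)$. Thus every pairing in Step 1 is defined. Treat $g_3^\eta$ exactly like $g_1^\eta$, with $(\al_k,\al_{22})=(0,\eta^{-1})$. This only adds $C\eta\CH_\eta$ to the right side of \eqref{energy}.

As $\eta\to0$, the multiplier defining $g_2^\eta$ converges in the Schwartz class, uniformly in $\xi$ and $t\le T$. So $g_2^\eta\to g_2$ in $L^\infty(0,T;\CE)\cap L^2(0,T;\CD)$, and the smallness assumption holds with $2\ep_*$ for small $\eta$. Moreover $\CH_\eta\uparrow\CH$ and $g_1^\eta\to g_1$ in $L^2$. The bound obtained from Gronwall's inequality passes to the limit by lower semicontinuity.

\emph{Step 3: the macroscopic part.} Apply Lemma \ref{macro} to $u=\hat g$, multiply by $\jx^4$, and integrate. By \eqref{upperX},
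\begin{multline*}
\int_0^T\|\na_x\pi g\|_{H^1_xL^2_v}^2dt\\
\ls\sup_{t\le T}\|g\|_{X_{22}}^2+\int_0^T\big(\|g^\perp\|_{X_{24}^*}^2+\|g\|_{X_{22}}^2\|g\|_{Z_{24}}^2\big)dt .
\end{multline*}
Since $g^\perp=g_1^\perp+\sqrt\mu\IP g_2$, Step 1 bounds the right side by $C\|g_0\|_{X_k}^2$. The identity $\sqrt\mu\,\bP g_2=\pi g-\pi g_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GE}]
By \eqref{gauss}, estimate \eqref{main} implies
\begin{equation}\label{bound}
\CN_T+\sup_{t\le T}\|g\|_{X_k}^2\le C\|g_0\|_{X_k}^2 .
\end{equation}
Also $\CN_0\ls\|g_0\|_{X_k}^2$. For small $\ep_0$, continuity of $\CN_T$ shows that \eqref{main} and \eqref{bound} hold as long as the solution exists. Lemma \ref{local}, applied repeatedly, gives a global solution with \eqref{global}. The same lemma, applied at the last time up to which two solutions agree, gives uniqueness.

Estimate \eqref{main} is \eqref{GEH} when $\ga\ge0$, and it gives \eqref{GES} with $\rho=\rho_0$ when $\ga<0$. The other values of $\rho$ follow from $y^\rho\le1+y^{\rho_0}$ with $y=(1+t)\jv^\ga$.

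To meet the initial conditions, replace $(g_1,g_2)$ by
\[
\big(g_1+(1-t)_+\sqrt\mu g_2,\ \min\{t,1\}\,g_2\big).
\]
This changes the pair only for $t\le1$. The estimates persist by \eqref{gauss} and $\|\sqrt\mu g_2\|_{X_k^*}\ls\|g_2\|_\CE+\|g_2\|_\CD$.
\end{proof}

\section{Estimates on $g$ in $L^p_\xi$}\label{sec4}

From now on $k\ge16$, and the weight is independent of time:
\[
\CM=\mu+\vep^2\jv^{-2k},\qquad \langle u,\phi\rangle_\vep=\int\frac{u\bar\phi}{\CM}\,dv,\qquad 0<\vep\le1 .
\]
The function $\jv^{-2k}/\CM$ is bounded with all its derivatives, and is bounded below uniformly in $\vep$. Hence
\begin{equation}\label{equiv}
c|u|_k^2\le\langle u,u\rangle_\vep\le C_\vep|u|_k^2,\qquad |\langle S,\phi\rangle_\vep|\le C_\vep|S|_k'|\phi|_{k,*}.
\end{equation}
Until $\vep$ is fixed, constants without a subscript do not depend on it.

\begin{lemma}\label{gap}
For small $\vep$ and $|u|_{k+2,*}<\infty$,
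\[
\re\langle\CL u,u\rangle_\vep\le-c|u^\perp|_{k,*}^2+C\vep^2|\pi u|^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{key}, then \eqref{coer} with $g=0$ and $h=f$, and Lemma \ref{sym}. This gives
\[
\re\langle\CL u,u\rangle_\vep\le-c|u_1|_{k,*}^2-c\|\IP u_2\|_{H^{s*}_v}^2+C|\chi u_1|_0^2 .
\]
The two negative terms control $|u^\perp|_{k,*}^2$, because $u^\perp=\vep u_1^\perp+\sqrt\mu\IP u_2$. Since $\CM\ge\mu$, we also have $|\chi u_1|_0\ls\vep|\chi u|_0\ls\vep(|u^\perp|_{k,*}+|\pi u|)$.
\end{proof}

\begin{lemma}\label{lyap}
There are quadratic forms $E_\xi(u)\sim|u|_k^2$ with the following property. If $u$ solves \eqref{mode}, with $|u|_{k+3,*}$ and $|S|_k'$ locally square integrable in time and $\pi S=0$, then
\[
\frac d{dt}E_\xi(u)+cD_\xi(u)\le C(|S|_k')^2,\qquad D_\xi(u):=|u^\perp|_{k,*}^2+\omega^2|\pi u|^2 .
\]
All constants are uniform in $\xi\ne0$.
\end{lemma}

\begin{proof}
As in \cite{Str}, we weight only the microscopic part at low frequencies:
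\[
H_\xi(u)=\begin{cases}\langle u,u\rangle_\vep,&|\xi|\ge1,\\ \langle u^\perp,u^\perp\rangle_\vep+|\pi u|^2,&|\xi|<1.\end{cases}
\]
The assumed regularity allows us to differentiate $H_\xi(u)$. We claim that
\begin{equation}\label{H}
\frac d{dt}H_\xi+c|u^\perp|_{k,*}^2\le o(1)D_\xi+C_\vep|S|_k'D_\xi^{1/2},
\end{equation}
where $o(1)\to0$ as $\vep\to0$, uniformly in $\xi$. For $|\xi|\ge1$ we have $|u|_{k,*}^2\ls D_\xi$, so \eqref{H} follows from Lemma \ref{gap} and \eqref{equiv}.

For $|\xi|<1$, put $A=-iv\cdot\xi$, $\pi u=\mu q$ and $A\pi u-\pi(Au)=\mu r$. Then $r$ is a cubic polynomial whose coefficients are $O(|\xi||u|_{k,*})=O(D_\xi^{1/2})$, and
\[
\pa_t\pi u=\pi(Au),\qquad \pa_tu^\perp=Au^\perp+\mu r+\CL u^\perp+S .
\]
Since $A$ is imaginary and $r-Aq$ is a collision invariant,
\[
\frac12\frac d{dt}|\pi u|^2=\re(Au^\perp,q)=-\re(u^\perp,r).
\]
Therefore
\[
\frac12\frac d{dt}H_\xi=\re\langle\CL u^\perp+S,u^\perp\rangle_\vep+\re\Big(u^\perp,\Big(\frac\mu\CM-1\Big)r\Big).
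\]
The last term is at most $C|1-\mu/\CM|_{3-k-\ga/2}\,D_\xi$, which is $o(1)D_\xi$ by dominated convergence. Lemma \ref{gap} applied to $u^\perp$, together with \eqref{equiv}, now gives \eqref{H}.

Set $E_\xi=H_\xi+\kappa I_\xi$. By \eqref{equiv} and Lemma \ref{macro}, we can choose $\kappa>0$, independently of $\vep$, so that $E_\xi\sim H_\xi$ and
\[
\frac d{dt}E_\xi+c\kappa D_\xi\le o(1)D_\xi+C_\vep|S|_k'D_\xi^{1/2}.
\]
Fix $\vep$ small and apply Young's inequality.
\end{proof}

Now let $g$ be as in Theorem \ref{decay}. Write $\|\cdot\|_p$ for the $L^p_\xi$ norm, and put
\[
U=|\hat g|_k,\qquad V=|\hat g|_{k+2,*},\qquad a(t)=\|g(t)\|_{Z_K}^2 .
\]
By \eqref{bound} with $K$ in place of $k$, and by \eqref{sup},
\begin{equation}\label{known}
\sup_{t\ge0}\|g\|_{X_K}^2+\int_0^\infty a\,dt\ls\|g_0\|_{X_K}^2\ls1,\qquad \|U\|_1^2\ls\|V\|_1^2\ls a .
\end{equation}
By \eqref{upper}, $|\widehat{Q(g,g)}|_k'\ls U*V$, with convolution in $\xi$. Lemma \ref{lyap} thus gives, for almost every $\xi$,
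\begin{equation}\label{basic}
\frac d{dt}E_\xi(\hat g)+cD_\xi(\hat g)\le C(U*V)^2 .
\end{equation}
The $L^p_\xi$ bound follows from Young's convolution inequality, as in \cite{DSU}.

\begin{lemma}\label{Lp}
For $2\le p\le\infty$ and $t\ge0$, we have $\|U(t)\|_p\ls\|U(0)\|_p$.
\end{lemma}

\begin{proof}
Assume that $\|U(0)\|_p<\infty$. Integrate \eqref{basic} in time and take the $L^{p/2}_\xi$ norm:
\[
\|U(t)\|_p^2\ls\|U(0)\|_p^2+\int_0^t\|U*V\|_p^2\,d\tau .
\]
The right side is finite, because $\|U*V\|_p\le\|U\|_2(\|V\|_1+\|V\|_2)\ls\|g\|_{X_K^*}$. Since also $\|U*V\|_p^2\ls a\|U\|_p^2$, Gronwall's inequality and \eqref{known} give the claim.
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{sec5}

We combine the bound of Lemma \ref{Lp} with an energy inequality for a homogeneous derivative, as in \cite{GW,SS}. We then use Schonbek's Fourier splitting \cite{Sch} and the time-velocity splitting of \cite{Str}.

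\begin{proof}[Proof of Theorem \ref{decay}]
Since $\|U(0)\|_2\ls\|g_0\|_{X_K}$, the case $p=2$ implies the cases $p<2$. So let $p\ge2$, and set
\[
N=\|U(0)\|_p+\|g_0\|_{X_K},\qquad Y=\int|\xi|^{7/2}E_\xi(\hat g)\,d\xi,\qquad W=\int|\xi|^{7/2}D_\xi(\hat g)\,d\xi .
\]
By \eqref{interp} with $j=7/4$,
\begin{equation}\label{74}
\big\||\xi|^{7/4}|\hat g|_{K-7}\big\|_2\ls\|g_0\|_{X_K},\qquad \big\||\xi|^{7/4}|\hat g|_{k+3,*}\big\|_2^2\ls a .
\end{equation}
In particular, $Y\ls\|g_0\|_{X_K}^2\ls1$. Splitting at $|\xi|=r$ and using H\"older's inequality, we get, for all $r>0$ and $1\le q\le\infty$,
\begin{equation}\label{L1}
\|U\|_1\ls r^{3-3/q}\|U\|_q+r^{-1/4}Y^{1/2}.
\end{equation}
The choice $q=2$, $r=Y^{2/7}$ gives $\|U\|_1\ls Y^{3/7}$. Hence $\|U\|_1^3\ls Y$.

\emph{Step 1: the energy inequality.} Interpolation of the velocity weights gives
\[
V\ls U+|\hat g^\perp|_{k,*}^{1/3}\,|\hat g|_{k+3,*}^{2/3}.
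\]
By \eqref{74}, it follows that $\||\xi|^{7/4}V\|_2^2\ls Y+W^{1/3}a^{2/3}$. Using $|\xi|^{7/4}\ls|\xi-\zeta|^{7/4}+|\zeta|^{7/4}$ and \eqref{known}, we find
\begin{align*}
\big\||\xi|^{7/4}(U*V)\big\|_2^2&\ls\|V\|_1^2\,Y+\|U\|_1^2\,\big\||\xi|^{7/4}V\big\|_2^2\\
&\ls aY+W^{1/3}\big(a\|U\|_1^3\big)^{2/3}\ls aY+W^{1/3}(aY)^{2/3}.
\end{align*}
Thus \eqref{basic} and Young's inequality yield
\begin{equation}\label{Y}
Y'+cW\le CaY .
\end{equation}

\emph{Step 2: splitting.} Let $0<r\le1$. For $|\xi|\ge r$ we have $r^2\le2\omega^2$. If $\ga\ge0$, then $r^2\le\jv^\ga$. If $\ga<0$, then $\jv^\ga<r^2$ implies $\jv^{-3}<r^2$, and so
\[
r^2\le\jv^\ga+r^{2+28/3}\jv^{14}.
\]
In this case $K-7=k+7$. For every $\ga$, therefore,
\[
r^2U^2\ls D_\xi(\hat g)+r^2\mathbf 1_{|\xi|\le r}U^2+r^{2+28/3}|\hat g|_{K-7}^2 .
\]
Multiply by $|\xi|^{7/2}$ and integrate. H\"older's inequality, Lemma \ref{Lp} and \eqref{74} give
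\[
r^2Y\ls W+r^{2+\nu}N^2,\qquad \nu:=\frac{13}2-\frac6p<8 .
\]
Together with \eqref{Y}, this shows that
\[
Y'+c_0r^2Y\le CaY+Cr^{2+\nu}N^2\qquad\text{for all }0<r\le1 .
\]
Choose $r=r(t)=(1+c_0t/4)^{-1/2}$. Then
\[
(r^{-8}Y)'\le Ca\,r^{-8}Y+Cr^{\nu-6}N^2 .
\]
Since $a$ is integrable and $\int_0^tr^{\nu-6}d\tau\ls r(t)^{\nu-8}$, Gronwall's inequality gives $Y\ls r^\nu N^2$.

Finally, \eqref{L1} with $q=p$ and the same $r$, combined with Lemma \ref{Lp}, gives
\[
\|\hat g(t)\|_{L^1_\xi L^2_{v,k}}=\|U\|_1\ls r^{3-3/p}N\ls(1+t)^{-\frac32(1-\frac1p)}N. \qedhere
\]
\end{proof}

\end{document}
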